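# Elementary modifications, Springer fibres and compactified Jacobians

Claude

*Autonomous unpublished manuscript*

We give a short proof of Laumon's theorem that an affine Springer fibre for $\mathrm{GL}(n)$ is homeomorphic to a covering of a compactified Jacobian and has a dense regular orbit. The density, which is the deep part, is proved locally and in every characteristic, from linear algebra and Krull's principal ideal theorem. The irreducibility of compactified Jacobians is not used, and follows as a consequence.

## 0. INTRODUCTION

Let $k$ be a field, $\mathcal O=k[[x]]$ and $F=k((x))$. Let $\gamma$ be a regular semisimple, topologically nilpotent endomorphism of a finite-dimensional $F$-vector space. The $\mathcal O$-lattices stable under $\gamma$ are the points of the affine Springer fibre $X$ of Kazhdan and Lusztig [K-L].

The main result of [La] has two parts. The first ([La], Propositions 2.1.1 and 2.2.1, Corollary 2.2.3) gives a rational projective curve $C$ with singularity $\mathcal O[\gamma]$, and a birational universal homeomorphism from a quotient $Z=X/\Lambda$ onto the compactified Picard scheme of $C$. The second ([La], Corollary 2.2.2) says that the lattices which are free over $\mathcal O[\gamma]$ are dense in $X$, so that $Z$ is irreducible in each degree. We prove both (Theorems 1.4.2 and 2.2.1).

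Laumon's comparison of points is short, and we keep it. The weight of his proof lies in two quoted theorems: the projectivity of $Z$ in each degree [K-L], and above all the irreducibility of the compactified Jacobian of a curve with planar singularities. Altman, Iarrobino and Kleiman [A-I-K] prove the latter by embedding the curve in a smooth surface. They then use the smoothness of the Hilbert scheme of the surface, Iarrobino's bound for the punctual Hilbert scheme, and the Abel map. Rego [Re] argues by induction on the multiplicity of the singularity. For general reductive groups, Ngô [Ng] obtains the density from the Hitchin fibration; see [Ch], §2.2, on the indirect nature of this route.

Our proof of density uses no global curve, Hilbert scheme or Abel map. It has two steps.

- The lattices which need $r$ generators over $\mathcal O[\gamma]$ form a set of dimension at most $\delta-r+1$, where $\delta$ is the dimension of the set of free lattices (Proposition 1.3.2).
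- It follows, by counting equations, that the closure of the set of free lattices is stable under passage to a sublattice of colength one (Proposition 1.4.1).

Every lattice is reached from a free one by such passages, and the theorem follows. The projectivity of $Z$ is recovered in a few lines in Section 2.2.

The closest earlier argument is that of Ellingsrud and Strømme [E-S] and Ellingsrud and Lehn ([E-L], §§1–2), for Hilbert and Quot schemes of surfaces. Two devices are taken from them: counting elementary modifications by both projections, and bounding the space of modifications from below by its number of equations. Normalizing a lattice by the module it generates over the integral closure is also classical (cf. [Re]). What seems to be new is the descending induction of Section 1.3, which ends at the free lattices, and the division by a generator in Section 1.4, which keeps the argument inside $X$.

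As in [La], we take $F[\gamma]$ to be a product of totally ramified extensions of $F$. We need neither their separability nor the perfectness of $k$. The parts of [La] on the fundamental lemma and on deformations are not considered.

## 1. SPRINGER FIBRES

### 1.1. The data

Fix a field $k$ and a finite non-empty family $(E_i)_{i\in I}$ of finite totally ramified extensions of $F$. Write $E_i=k((z_i))$ and $n_i=[E_i:F]$, and put
$$E=\prod_i E_i,\qquad \widetilde A=\prod_i k[[z_i]],\qquad n=\sum_i n_i .$$
Fix $\gamma\in\prod_i z_ik[[z_i]]$ such that $F[\gamma]=E$. The ring $A=\mathcal O[\gamma]$ is local, with maximal ideal $(x,\gamma)$, residue field $k$ and normalization $\widetilde A$. Put $\delta=\dim_k\widetilde A/A$, and choose $N\ge1$ with
$$x^N\widetilde A\subset A .$$
For $\lambda\in\mathbb Z^I$ we write $z^\lambda=(z_i^{\lambda_i})_i$ and $|\lambda|=\sum_i\lambda_i$.

For a $k$-algebra $R$, put $R((x))=R[[x]][1/x]$ and
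$$E_R=R((x))\otimes_FE=R((x))[\gamma]=\prod_iR((z_i)).$$
When $R$ is a field, this gives data of the same kind over $R$.

From now on a *lattice* is an $\mathcal O$-lattice $M\subset E$ such that $\gamma M\subset M$. Note that $\gamma$ is nilpotent on $M/xM$.

### 1.2. The scheme of lattices

Let $X_m$ be the reduced projective scheme of the subspaces of $x^{-m}\widetilde A/x^m\widetilde A$, of any dimension, which are stable under $x$ and $\gamma$. The *Springer fibre* is $X=\bigcup_mX_m$. It is the disjoint union of the open and closed parts $X^d$ on which the index $[M:A]$ equals $d$. The group $E^\times$ acts on $X$ by multiplication.

We use the standard description of the affine Grassmannian ([Zh], §1.1). Its points over a local $k$-algebra $R$ are the $R[[x]]$-submodules of $E_R$ generated by an $R((x))$-basis of $E_R$, and base change is computed on such a basis. The $R$-points of $X$ are stable under $\gamma$. Conversely, if $R$ is reduced, every $\gamma$-stable point is a point of $X$.

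For a lattice $M$, define $\nu(M)\in\mathbb Z^I$ by $\widetilde AM=z^{\nu(M)}\widetilde A$. Since $x^N\widetilde AM\subset M$, we have, for $\lambda=\nu(M)$,
$$x^Nz^\lambda\widetilde A\subset M\subset z^\lambda\widetilde A.\tag{1.2.1}$$
Let $Y_\lambda\subset X$ be the projective closed subset defined by these two inclusions. The $Y_\lambda$ cover $X$, and each $X_m$ meets only finitely many of them. Removing the others leaves an open neighbourhood of $X_m$ contained in some $X_{m'}$. Thus $X$ is a separated scheme, locally of finite type over $k$, and the covering $(Y_\lambda)$ is locally finite.

The minimal number of generators of the $A$-module $M$ is
$$r(M)=\dim_kM/(xM+\gamma M).$$
This function is upper semicontinuous. The open subset $X^\circ$ where $r=1$ is the *regular orbit*. It consists of the free lattices $uA$, with $u\in E^\times$.

The part $X^\circ_\lambda\subset Y_\lambda$ of $X^\circ$ where $\nu=\lambda$ is an orbit of the connected algebraic group $(\widetilde A/x^N\widetilde A)^\times$, with stabilizer $(A/x^N\widetilde A)^\times$. Hence $X^\circ_\lambda$ is geometrically irreducible of dimension $\delta$. It lies in $X^{-|\lambda|}$.

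### 1.3. A dimension bound

*In this section and in Proposition 1.4.1, the field $k$ is algebraically closed.*

**LEMMA 1.3.1.** — *Let $M$ be a lattice. The lattices of colength one in $M$ form a projective space of dimension $r(M)-1$. So do the lattices which contain $M$ with colength one.*

*Proof.* An $A$-module of length one is killed by $x$ and $\gamma$. The lattices of the first kind therefore correspond to the hyperplanes in the cokernel of $\gamma$ on $M/xM$. Those of the second kind correspond to the lines in the kernel of $\gamma$ on $x^{-1}M/M\cong M/xM$. The kernel and the cokernel have the same dimension. □

**PROPOSITION 1.3.2.** — *For every $r\ge1$, the locus in $X$ where $r(M)=r$ has dimension at most $\delta-r+1$.*

*Proof.* After translating by the $z^\lambda$, it suffices to treat the lattices with $\widetilde AM=\widetilde A$. These form an open subset of $Y_0$. Let $S_{e,r}$ be its locally closed part where $\dim_k\widetilde A/M=e$ and $r(M)=r$. It is empty for $e>nN$. We prove
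$$\dim S_{e,r}+r-1\le\delta$$
by descending induction on $e$. For $r=1$ this holds because $S_{e,1}\subset X^\circ_0$.

Let $r\ge2$. Consider the variety $H$ of pairs of lattices $M'\subset M$ such that
$$M\in S_{e,r},\qquad \dim_kM/M'=1,\qquad \widetilde AM'=\widetilde A .$$
For given $M$, the last condition excludes only finitely many $M'$, namely the intersections of $M$ with the maximal ideals of $\widetilde A$. As $r\ge2$, every fibre of $H\to S_{e,r}$ is a non-empty open subset of $\mathbb P^{r-1}$.

On the other hand, $M'$ lies in some $S_{e+1,r'}$. By the lemma, the fibre of $H$ over $M'$ is contained in $\mathbb P^{r'-1}$. Therefore
$$\dim S_{e,r}+r-1=\dim H\le\max_{r'}\,(\dim S_{e+1,r'}+r'-1)\le\delta.\qquad\square$$

### 1.4. Density of the free lattices

Let $W$ be the closure of $X^\circ$ in $X$. It is the locally finite union of the closures of the $X^\circ_\lambda$, so it has pure dimension $\delta$. For every field extension $K$ of $k$, the set $W(K)$ is stable under $E_K^\times$, because $W_K$ is the closure of $X_K^\circ$.

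**PROPOSITION 1.4.1.** — *If $M\in W(k)$ and $M'\subset M$ is a lattice of colength one, then $M'\in W(k)$.*

The lattice $M'$ is a modification of $M$ at the point $x=0$. We shall move it to a point $x=s\neq0$, where it has no effect on the lattice.

*Proof.* Let $\varphi:M\to k$ be a linear form with kernel $M'$. It vanishes on $xM+\gamma M$. Choose an $\mathcal O$-basis $e_1,\dots,e_n$ of $M$ with $\varphi(e_1)=1$ and $\varphi(e_j)=0$ for $j\ge2$. Then $xe_1,e_2,\dots,e_n$ is a basis of $M'$.

Let $B$ be the completed local ring of $W$ at $M$. Lift the $e_j$ to a basis of the tautological lattice over $B[[x]]$, and let $\Gamma(x)\in\mathrm M_n(B[[x]])$ be the matrix of $\gamma$ in this basis.

*(a) Moving the point.* Take indeterminates $s,y,v_2,\dots,v_n$, let $v$ be the row vector $(1,v_2,\dots,v_n)$, and put
$$D=B[[s,y,v_2,\dots,v_n]]\big/\big(v\,\Gamma(s)-y\,v\big).$$
We have added $n+1$ variables and imposed $n$ equations. These lie in the maximal ideal, since $\varphi\circ\gamma=0$. By Krull's theorem,
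$$\dim D\ge\delta+1 .$$

Consider the scheme of triples $(L,[\psi],y)$, where $L\in W$ and $\psi$ is a non-zero linear form on $L/xL$, taken up to a scalar, with $\psi\circ\gamma=y\psi$. Its completed local ring at $(M,[\varphi],0)$ is $D/sD$. Since $\gamma$ is nilpotent on $L/xL$, we have $y=0$ at every point, and the reduced fibre over $L$ is $\mathbb P^{r(L)-1}$. Proposition 1.3.2 gives
$$\dim D/sD\le\delta .$$

Choose $f_1,\dots,f_\delta$ in the maximal ideal of $D$ such that $D/(s,f_1,\dots,f_\delta)$ is artinian. Then $D/(f_1,\dots,f_\delta)$ has dimension one, and $s$ vanishes identically on none of its branches. Normalizing a branch, we get a local $k$-homomorphism
$$D\to R=k[[t]]$$
under which $s$ has non-zero image. We keep the letters $s,y,v,\Gamma,e_j$ for the images over $R$, and put $K=k((t))$. The module $\mathcal L=\bigoplus_jR[[x]]e_j\subset E_R$ is an $R$-point of $W$. Its special point is $M$; let $L\in W(K)$ be its generic point.

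*(b) Modifying the family.* Write the elements of $\mathcal L$ as column vectors $a(x)$, and define
$$\Phi:\mathcal L\to R,\qquad \Phi(a)=v\,a(s).$$
The equations of $D$ say that $\Phi\circ\gamma=y\Phi$. Hence $\mathcal L'=\ker\Phi$ is stable under $\gamma$. It has the $R[[x]]$-basis
$$(x-s)e_1,\quad e_2-v_2e_1,\quad\dots,\quad e_n-v_ne_1 .$$
At $t=0$ these vectors generate $M'$. Over $K[[x]]$ they generate $L$, because $x-s$ is a unit of $K[[x]]$.

*(c) Dividing by a generator.* The module $\mathcal L'$ is not yet an $R$-point of $X$, since $\mathcal L'[1/x]\ne E_R$. But $\mathcal L'[1/x]$ is an ideal of $E_R=R((x))[\gamma]$, and it contains $x-s$. Each factor $k[[t,z_i]][1/z_i]$ of $E_R$ is a noetherian factorial ring of dimension one, hence a principal ideal domain. So
$$\mathcal L'[1/x]=uE_R$$
for some divisor $u$ of $x-s$ in $E_R$. In particular $u$ is not a zero divisor, and its images $u_0\in E$ and $u_K\in E_K$ are invertible.

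Dividing the basis in (b) by $u$ gives an $R((x))$-basis of $E_R$. Thus $u^{-1}\mathcal L'$ is an $R$-point of $X$. Its generic point $u_K^{-1}L$ lies in $W$. As $W$ is closed, so does its special point $u_0^{-1}M'$, and hence so does $M'$. □

**THEOREM 1.4.2.** — *Over any field $k$, the regular orbit $X^\circ$ is dense in $X$. The irreducible components of $X$ are the closures of the $X^\circ_\lambda$, $\lambda\in\mathbb Z^I$. They are geometrically irreducible of dimension $\delta$.*

*Proof.* Up to nilpotents, the formation of $X$ and $X^\circ$ commutes with extension of $k$. We may therefore suppose $k$ algebraically closed.

Any lattice $M$ is contained in a free lattice $x^{-m}A$. A composition series of the $A$-module $x^{-m}A/M$ gives a chain of lattices from $x^{-m}A$ down to $M$, each of colength one in the preceding one. By Proposition 1.4.1 they all lie in $W$. Hence $W=X$. The other assertions follow from the description of $X^\circ$ in Section 1.2. □

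## 2. COMPARISON WITH THE COMPACTIFIED JACOBIAN

### 2.1. The curve and its compactified Picard scheme

*As in [La], we now suppose that $k$ has at least $|I|$ elements.* The curve is obtained by the classical pinching construction ([Se], Chapter IV).

**PROPOSITION 2.1.1.** — *There is a geometrically integral projective curve $C$ over $k$, with normalization $\pi:\mathbb P^1\to C$, and a point $c\in C(k)$, such that $C\setminus\{c\}$ is smooth and $\widehat{\mathcal O}_{C,c}\cong A$.*

*Proof.* Choose distinct $a_i\in k$, and embed $k[w]$ in $\widetilde A$ by $w\mapsto(a_i+z_i)_i$. Put
$$A_0=k[w]\cap A,\qquad q=\prod_i(w-a_i)^{Nn_i},$$
so that $q\widetilde A=x^N\widetilde A\subset A$. Since $k[w]$ is finite over $k[q]\subset A_0$, the algebra $A_0$ is finitely generated. Also $A_0[1/q]=k[w][1/q]$.

For $j\ge1$, the Chinese remainder theorem gives $k[w]/(q^j)=\widetilde A/q^j\widetilde A$, whence $A_0/q^jk[w]=A/q^j\widetilde A$. As $q^{j+1}k[w]\subset q^jA_0\subset q^jk[w]$, the $q$-adic completion of $A_0$ is $A$. So $q$ vanishes at a single point $c$ of $\operatorname{Spec}A_0$, and the completed local ring there is $A$.

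Glue $\operatorname{Spec}A_0$ to $\mathbb P^1\setminus\{a_i\}_{i\in I}$ along $\operatorname{Spec}A_0[1/q]$. The resulting curve is the image of $\mathbb P^1$ under a finite birational morphism, so it is projective. It is geometrically integral because $A_0\otimes_kK\subset K[w]$ for every extension $K$. □

Let $C$ be any curve with these properties. Its function field embeds in $E$, the points of $\mathbb P^1$ above $c$ are rational points $c_i$ indexed by $I$, and
$$U=C\setminus\{c\}=\mathbb P^1\setminus\{c_i\}_{i\in I}.$$
For every extension $K$ of $k$, the ring $\mathcal O(U_K)$ is a principal ideal domain. The orders at the $c_i$ identify $\mathcal O(U_K)^\times/K^\times$ with
$$\Lambda=\{\lambda\in\mathbb Z^I:\ |\lambda|=0\}.$$

Let $\lambda\in\Lambda$ act on $X$ through a function $g_\lambda\in\mathcal O(U)^\times\subset E^\times$ with divisor $\sum\lambda_ic_i$. Since $\nu(g_\lambda M)=\nu(M)+\lambda$, no $\lambda\neq0$ fixes a point of $X$. Therefore
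$$Z=X/\Lambda=\coprod_dZ^d$$
is a reduced algebraic space, and $X\to Z$ is an étale $\Lambda$-torsor ([St], Tag 02Z2). Put $Z^\circ=X^\circ/\Lambda$.

Of the compactified Picard scheme we use only its existence ([A-K 1], §8; [A-K 2], §3). Flat families of torsion-free sheaves of generic rank one on $C$, taken up to twist by a line bundle on the base, are represented by a scheme $\overline P=\coprod_d\overline P{}^d$, projective in each degree $d$. This applies because $C$ has a smooth rational point, $\mathbb P^1(k)$ having more than $|I|$ elements. The invertible sheaves form the Picard scheme $P$, which is smooth and open in $\overline P$.

### 2.2. From lattices to sheaves

For $m\in\mathbb Z$, put $\mathcal F_m=\pi_*\mathcal O(m\sum n_ic_i)$. Its completion at $c$ is $x^{-m}\widetilde A$. For $m\ge0$, the quotient $\mathcal F_m/\mathcal F_{-m}$ is therefore the skyscraper sheaf $x^{-m}\widetilde A/x^m\widetilde A$.

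On $C\times X_m$, take the inverse image in $\mathcal F_m\boxtimes\mathcal O_{X_m}$ of the tautological subbundle. The quotient by this subsheaf is flat over $X_m$. So the subsheaf is flat too, and its fibres are subsheaves of $\mathcal F_m$, torsion-free of generic rank one. These families are compatible as $m$ varies, and define a morphism
$$\theta:X\to\overline P,\qquad \theta(X^d)\subset\overline P{}^d,\qquad\theta^{-1}(P)=X^\circ .$$
Multiplication by $g_\lambda$ identifies the families $\theta(M)$ and $\theta(g_\lambda M)$. Hence $\theta$ factors through a morphism $\bar\theta:Z\to\overline P$.

**THEOREM 2.2.1** (Laumon). —

(i) *The morphism $\bar\theta$ is finite, radicial and surjective, hence a universal homeomorphism. Each $Z^d$ is a projective scheme.*

(ii) *Each $Z^d$ is geometrically irreducible of dimension $\delta$. The open subset $Z^\circ$ is dense in $Z$, and $\bar\theta$ maps it isomorphically onto $P$.*

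(iii) *The covering $X\to Z$ is the pull-back of an étale $\Lambda$-torsor $\overline P{}^\natural\to\overline P$. For every extension $K$ of $k$, the set $\overline P{}^\natural(K)$ consists of the isomorphism classes of pairs $(\mathcal M,\iota)$, where $\mathcal M\in\overline P(K)$ and $\iota$ is a trivialization of $\mathcal M$ on $U_K$.*

*Proof.* (i) A pair $(\mathcal M,\iota)$, up to isomorphism, is the same as a coherent subsheaf of the function field of $C_K$ which equals $\mathcal O$ on $U_K$. Such a subsheaf lies between $\mathcal F_{-m}\otimes K$ and $\mathcal F_m\otimes K$ for large $m$. Thus the pairs correspond bijectively to the points of $X(K)$.

Every $\mathcal M\in\overline P(K)$ is trivial on $U_K$, since $\mathcal O(U_K)$ is principal. Two trivializations differ by a scalar multiple of some $g_\lambda$. Therefore
$$X(K)/\Lambda\longrightarrow\overline P(K)\quad\text{is bijective.}\tag{2.2.2}$$
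In particular $\bar\theta$ is bijective on geometric points, so it is radicial and surjective.

Next, $\nu$ takes finitely many values on $X_m$, so only finitely many translates of $X_m$ meet $X_m$. The graphs of the elements of $\Lambda$ thus form a locally finite family of disjoint closed subschemes of $X\times X$, and $Z$ is separated.

By (1.2.1), the integer $|\nu(M)|$ is bounded on $X^d$, so $\nu$ takes finitely many values there modulo $\Lambda$. Hence $Z^d$ is covered by the images of finitely many of the projective schemes $Y_\lambda\cap X^d$, and it is proper over $k$.

A proper morphism of algebraic spaces with finite fibres is finite ([St], Tag 0A4X). So $Z^d$ is finite over $\overline P{}^d$, and is a projective scheme.

(ii) The group $\Lambda$ permutes transitively the $X^\circ_\lambda$ with $|\lambda|=-d$. The assertions on irreducibility, dimension and density therefore follow from Theorem 1.4.2.

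Let $\mathcal N$ be a universal line bundle on $C\times P^d$, and fix $i\in I$. We can cover $P^d$ by open sets $T$ over which the pull-back of $\mathcal N$ to $\mathbb P^1\times T$ is isomorphic to $\mathcal O(dc_i)\boxtimes\mathcal O_T$. Such an isomorphism embeds $\mathcal N|_{C\times T}$ in $\mathcal G=\pi_*\mathcal O(dc_i)\boxtimes\mathcal O_T$. The image contains $\mathcal F_{-N}\mathcal G$, and the quotient $\mathcal N\otimes(\pi_*\mathcal O/\mathcal O_C)$ is flat over $T$. As $T$ is reduced, this defines a morphism $T\to X^\circ$ which lifts $T\subset P$.

So the finite bijective morphism $Z^\circ\to P$ has local sections. Each section is a surjective closed immersion into a reduced scheme, hence an isomorphism.

(iii) Pull-back by a finite, radicial and surjective morphism is an equivalence of étale sites ([SGA 4], VIII, Théorème 1.1). The torsor $X\to Z$ therefore descends to a torsor $\overline P{}^\natural\to\overline P$. The map $Z(K)\to\overline P(K)$ is injective because $\bar\theta$ is radicial, and surjective by (2.2.2). Thus $\overline P{}^\natural(K)=X(K)$, which is the set of pairs by the proof of (i). □

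*Remark 2.2.3.* Theorem 1.4.2 also gives the irreducibility statement of [A-I-K] and [Re], for any integral projective curve $C$ with planar singularities over an algebraically closed field. By Weierstrass preparation, the completed local ring at each singular point $p$ is a ring $A$ as in Section 1.1. Let $X_{(p)}$ be its Springer fibre. The construction of $\theta$ gives a morphism $\prod_pX_{(p)}\to\overline P$ which sends the dense subset $\prod_pX^\circ_{(p)}$ into $P$. Every torsion-free sheaf of rank one lies in its image after a twist by a divisor on the smooth locus. Hence $P$ is dense in $\overline P$, and each $\overline P{}^d$ is irreducible.

## 3. BIBLIOGRAPHY

[A-I-K] A. ALTMAN, A. IARROBINO, S. KLEIMAN – Irreducibility of the compactified Jacobian, in *Real and complex singularities, Oslo 1976*, Sijthoff & Noordhoff, (1977), 1–12.

[A-K 1] A. ALTMAN, S. KLEIMAN – Compactifying the Picard scheme, *Advances in Math.* **35**, (1980), 50–112.

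[A-K 2] A. ALTMAN, S. KLEIMAN – Compactifying the Picard scheme II, *Amer. J. Math.* **101**, (1979), 10–41.

[Ch] Z. CHEN – On the fundamental domain of affine Springer fibers, arXiv:1303.4630.

[E-L] G. ELLINGSRUD, M. LEHN – Irreducibility of the punctual quotient scheme of a surface, *Ark. Mat.* **37**, (1999), 245–254.

[E-S] G. ELLINGSRUD, S. A. STRØMME – An intersection number for the punctual Hilbert scheme of a surface, *Trans. Amer. Math. Soc.* **350**, (1998), 2547–2552.

[K-L] D. KAZHDAN, G. LUSZTIG – Fixed point varieties on affine flag manifolds, *Israel J. Math.* **62**, (1988), 129–168.

[La] G. LAUMON – Fibres de Springer et jacobiennes compactifiées, arXiv:math/0204109, (2002).

[Ng] B. C. NGÔ – Le lemme fondamental pour les algèbres de Lie, *Publ. Math. I.H.É.S.* **111**, (2010), 1–169.

[Re] C. J. REGO – The compactified Jacobian, *Ann. Sci. Éc. Norm. Sup.* **13**, (1980), 211–223.

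[Se] J.-P. SERRE – *Groupes algébriques et corps de classes*, Hermann, (1959).

[SGA 4] M. ARTIN, A. GROTHENDIECK, J.-L. VERDIER – *Théorie des topos et cohomologie étale des schémas*, Tome 2, Lecture Notes in Math. **270**, Springer-Verlag, (1972).

[St] THE STACKS PROJECT AUTHORS – *The Stacks Project*, https://stacks.math.columbia.edu.

[Zh] X. ZHU – An introduction to affine Grassmannians and the geometric Satake equivalence, in *Geometry of moduli spaces and representation theory*, IAS/Park City Math. Ser. **24**, (2017), 59–154.
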